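\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Ep}{\mathbb E_{\mathrm{pl}}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{On Semidefinite Approximation of Convex Quartics\\ and Semidefinite Cauchy--Schwarz Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex quartic form in many variables need not be a sum of squares. We show that convexity nevertheless forces a small semidefinite description, up to a universal constant. The unit ball of every convex quartic form in $n$ variables is within a factor $1.32$ of the projection of a spectrahedron of size $O(n\log n)$. Consequently, every optimization problem with convex quartic objective and constraints has a polynomial-size semidefinite relaxation that determines the optimality gap of a given feasible point within a factor $12$. No curvature, conditioning or sum of squares assumption is needed. The main tool is a semidefinite version, with constant $3+\eps$, of El Khadir's generalized Cauchy--Schwarz inequality. Some loss in this inequality is unavoidable: with constant $1.02$, the required size can be $\exp(n^{1-o(1)})$.
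\end{abstract}

\section{Introduction and Main Results}

If $p$ is a convex form of degree four on $\R^n$, then $p^{1/4}$ is a seminorm, with unit ball
\[B_p:=\{x\in\R^n \mid p(x)\le 1\}.\]
A \emph{spectrahedral shadow of size $m$} is an affine image of a set $\{y\mid M(y)\succeq0\}$, where $M$ is an affine map into the symmetric $m\times m$ matrices. A function has a \emph{semidefinite representation of size $m$} if its epigraph is such a shadow. These are the sets and functions that can appear in a semidefinite program (SDP). Nemirovski \cite{Nem} asked which convex semialgebraic sets are of this kind, and Scheiderer \cite{Sch} proved that not all are.

The usual route from polynomials to SDPs goes through sums of squares (sos), and Parrilo asked in 2007 whether all convex forms are sos. This is true for quaternary quartics by a theorem of El Khadir \cite{EK}, and for ternary sextics by a recent theorem of Mao and Wang \cite{MW}. It fails in high dimension, already in degree four. Blekherman \cite{Ble} showed this by comparing volumes, and Saunderson \cite{Sau} found an explicit example in $272$ variables.

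These counterexamples leave open the question that makes Parrilo's problem relevant to optimization: \emph{does convexity alone give a polynomial a small semidefinite model?} Helton and Nie \cite{HN} construct exact representations of polynomial size for sos-convex polynomials of fixed degree. However, sos-convex forms are sos \cite{AP}, so this does not cover all convex quartics. Under curvature assumptions they prove that a representation exists, without a polynomial bound on its size. General approximation theorems lose a power of the dimension. Ellipsoids approximate the unit ball of $\sum x_i^4$ only within $n^{1/4}$, and Barvinok's approximation of a norm by a polynomial of fixed degree \cite{Bar} guarantees a factor of order $\sqrt n$. Convex polynomials can be minimized over polyhedra by the ellipsoid method \cite{SSW}, but an efficient algorithm does not imply a small SDP, as the matching polytope shows \cite{OAI}.

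We answer the question positively for all convex quartics, up to a universal constant. Throughout, $n\ge2$.

\begin{theorem}\label{thm:main}
For every convex quartic form $p$ in $n$ variables and every $\eps\in(0,1]$, there is a spectrahedral shadow $S$ of size $O(\eps^{-1}n\log n)$ such that
\[B_p\subseteq S\subseteq(3+\eps)^{1/4}B_p .\]
\end{theorem}

The implied constant is absolute, and $3^{1/4}<1.317$. To our knowledge, no dimension-free approximation of polynomial size was previously available. The result extends to polynomials that are not homogeneous.

\begin{theorem}\label{thm:opt}
Let $f$ be a convex polynomial of degree at most four on $\R^n$, and let $a\in\R^n$. There is a convex function $\tilde f:\R^n\to\R$, with a semidefinite representation of size $O(n\log n)$, such that
\begin{equation}\label{eq:opt}
\tilde f(x)\le f(x)\quad\text{and}\quad f\Big(a+\frac{x-a}{12}\Big)\le\frac{11}{12}f(a)+\frac1{12}\tilde f(x)\qquad\forall x\in\R^n .
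\end{equation}
\end{theorem}

To see what this means for optimization, let $f_0,\dots,f_r$ be convex of degree at most four, and let $a$ be a feasible point of the problem
\[f^*:=\inf\{f_0(x)\mid f_1(x)\le0,\dots,f_r(x)\le0\}.\]
Replacing each $f_i$ by $\tilde f_i$ gives an SDP of size $O((r+1)n\log n)$. Call its value $f^{\rm sdp}$. If $x$ is feasible for the SDP, then $a^+:=a+(x-a)/12$ is feasible for the original problem by \eqref{eq:opt}, and $f_0(a^+)\le\frac{11}{12}f_0(a)+\frac1{12}\tilde f_0(x)$. Hence
\[f_0(a)-f^*\ \le\ f_0(a)-f^{\rm sdp}\ \le\ 12\,\big(f_0(a)-f^*\big).\]
If $f^*$ is finite and $x$ is optimal, passing from $a$ to $a^+$ multiplies the optimality gap by at most $11/12$. A nearly optimal $x$ does almost as well. Thus $O(\log(1/\delta))$ SDPs reduce the gap by a factor $\delta$, whatever the dimension, the number of constraints and the conditioning.

A proof cannot start from an efficiently checkable certificate of convexity unless $\mathrm{NP}=\mathrm{coNP}$, by the hardness result of \cite{AOPT}. We start instead from El Khadir's generalized Cauchy--Schwarz inequality \cite{EK},
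\begin{equation}\label{eq:gcs}
0\le Q_p(x,y)\le\sqrt{p(x)p(y)},\qquad\text{where } Q_p(x,y):=\tfrac1{12}\,y^T\nabla^2p(x)\,y .
\end{equation}
Since $Q_p$ is bilinear in $xx^T$ and $yy^T$, this says that the set $\{xx^T\mid x\in B_p\}$ lies in its own polar with respect to a symmetric, possibly indefinite, bilinear form. We take a crude semidefinite relaxation of this set and repeatedly intersect it with a multiple of its polar. Each round doubles the size and, up to a constant, takes the square root of the error. About $\log\log n$ rounds remove the dependence on the dimension.

Section~\ref{sec:cs} carries out this construction, and Section~\ref{sec:main} deduces the two theorems above. Section~\ref{sec:lower} shows that \eqref{eq:gcs} itself, even with a two percent loss, can require semidefinite certificates of nearly exponential size. Section~\ref{sec:remarks} describes what remains open.

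\section{Background and Notation}

We write $\Sy^n$ for the symmetric $n\times n$ matrices and $\Sy^n_+$ for the positive semidefinite ones. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the Euclidean inner product and norm, which for matrices are the trace inner product and the Frobenius norm.

\subsection{The bilinear form of a quartic}
Let $T_p$ be the symmetric four-linear form with $p(x)=T_p(x,x,x,x)$. Then $Q_p(x,y)=T_p(x,x,y,y)$, and $p$ is convex exactly when $Q_p\ge0$. The upper bound in \eqref{eq:gcs} follows by rescaling $x$ and $y$ in the identity
\[p(x)+p(y)-2Q_p(x,y)=Q_p(x+y,x-y).\]
There is a unique symmetric bilinear form $\Q$ on $\Sy^n$ with $\Q(xx^T,yy^T)=Q_p(x,y)$. We write $\Q(X,Y)=\langle\Phi X,Y\rangle$, where $\Phi$ is a self-adjoint linear map. If $p$ is convex, then $\Q\ge0$ on $\Sy^n_+\times\Sy^n_+$, so
\begin{equation}\label{eq:mono}
0\preceq X\preceq X'\quad\Longrightarrow\quad\Q(X,X)\le\Q(X',X').
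\end{equation}

\subsection{Spectrahedral shadows}
Affine images and preimages do not increase the size of a shadow. Sizes add under Cartesian products and intersections.

For a compact convex set $\K\ni0$, the \emph{gauge} is $X\mapsto\inf\{t\ge0\mid X\in t\K\}$. It is convex and lower semicontinuous, and may take the value $+\infty$. The \emph{support function} is $Z\mapsto\max_{X\in\K}\langle Z,X\rangle$.

A \emph{psd factorization of size $m$} of a function $\Psi(u,v)$ is an identity $\Psi(u,v)=\langle A(u),B(v)\rangle$, where $A$ and $B$ are measurable maps into $\Sy^m_+$. We use the factorization theorem \cite{GPT} in the following form. If $\K$ is a nonempty shadow of size $m$, then $(X,\ell)\mapsto\ell(X)$ has a psd factorization of size $m+1$, where $X$ ranges over $\K$ and $\ell$ over the affine functions that are nonnegative on $\K$. Indeed, after restricting to a face of $\Sy^m_+$, the pencil $M$ is strictly feasible. Duality then gives $\ell=\langle B,M(y)\rangle+b$ with $B\succeq0$ and $b\ge0$. All choices can be made semialgebraically, hence measurably.

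\section{Semidefinite Cauchy--Schwarz Inequalities for Convex Quartics}\label{sec:cs}

If $\Q$ is positive semidefinite, then $\nu(X)=\sqrt{\Q(X,X)}$ is a semidefinite representable function satisfying $\Q(X,Y)\le\nu(X)\nu(Y)$. In general $\Q$ is indefinite and this $\nu$ need not be convex. The next theorem provides a substitute.

\begin{theorem}[Semidefinite Cauchy--Schwarz inequality]\label{thm:cs}
Let $p$ be a convex quartic form in $n$ variables, let $\eps\in(0,1]$, and put $\kappa=3+\eps$. There is a function $\nu:\Sy^n_+\to[0,\infty)$, with a semidefinite representation of size $O(\eps^{-1}n\log n)$, such that
\begin{equation}\label{eq:cs}
\nu(xx^T)\le\sqrt{p(x)}\quad\forall x\in\R^n,\qquad
\Q(X,Y)\le\kappa\,\nu(X)\nu(Y)\quad\forall X,Y\in\Sy^n_+ .
\end{equation}
\end{theorem}

Without a restriction on the representation, \eqref{eq:gcs} allows $\kappa=1$: when $p$ is positive definite, take the gauge of the convex hull of $\{xx^T\mid x\in B_p\}$. Small representations cannot approach this value.

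\begin{theorem}[The constant cannot be close to one]\label{thm:lower}
Fix $\theta\in(0,1)$. For all large $n$ there is a convex quartic form $p$ in $n$ variables such that the nonnegative function
\begin{equation}\label{eq:slack}
(u,v)\longmapsto 0.51\,\big(p(u)+p(v)\big)-Q_p(u,v)
\end{equation}
has no psd factorization of size at most $\exp(n^\theta)$. In particular, if $\nu\ge 0$ satisfies \eqref{eq:cs} for this $p$ with $\kappa=1.02$, then every semidefinite representation of $\nu$ has size at least $\exp(n^\theta)-3$.
\end{theorem}

We prove Theorem~\ref{thm:cs} here and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\subsection{An inequality between a vector and a matrix}

\begin{lemma}\label{lem:mixed}
If $p$ is a convex quartic form, $x\in\R^n$ and $Y\in\Sy^n_+$, then
\[\Q(xx^T,Y)\le\sqrt{3\,p(x)\,\Q(Y,Y)} .\]
\end{lemma}

\begin{proof}
Let $y$ be a centered Gaussian vector with covariance $Y$. Wick's formula writes $\E\,T_p(y,y,y,y)$ as a sum over three pairings. By the symmetry of $T_p$, each contributes $\Q(Y,Y)$. Hence $\E\,p(y)=3\Q(Y,Y)$, and \eqref{eq:gcs} gives
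\[\Q(xx^T,Y)=\E\,Q_p(x,y)\le\sqrt{p(x)}\;\E\sqrt{p(y)}\le\sqrt{p(x)\,\E\,p(y)} .\qedhere\]
\end{proof}

\begin{remark}\label{rem:sharp}
The constant $3$ is optimal. The form $|u|^4+6|u|^2t^2+t^4$ on $\R^k\times\R$ is convex, because $s^4+6s^2t^2+t^4$ is convex and nondecreasing in $s,t\ge0$. For $x=(0,1)$ and $Y=\frac1kI_k\oplus0$ we get $p(x)=\Q(xx^T,Y)=1$ and $\Q(Y,Y)=(1+2/k)/3$.
\end{remark}

\subsection{A self-improving sequence of relaxations}
Assume for now that $p$ is positive definite. By John's theorem we may choose coordinates in which
\begin{equation}\label{eq:john}
|x|^4\le p(x)\le n^2|x|^4 .
\end{equation}
Put $\kappa_0=3n^2$ and $\K_0=\{X\succeq0\mid\tr X\le1\}$, and define
\begin{equation}\label{eq:iter}
\kappa_{j+1}=\sqrt{3\kappa_j},\qquad
\K_{j+1}=\{X\in\K_j\mid\Q(X,Y)\le\kappa_{j+1}\ \ \forall Y\in\K_j\}.
\end{equation}
The sets $\K_j$ are compact and convex, and $\kappa_j=3\,n^{2/2^j}$.

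\begin{lemma}\label{lem:iter}
For every $j\ge0$,
\begin{enumerate}
\item[(i)] $xx^T\in\K_j$ for all $x\in B_p$;
\item[(ii)] $\Q(X,Y)\le\kappa_j$ for all $X,Y\in\K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, part (i) follows from \eqref{eq:john}. The set $\K_0$ is the convex hull of the matrices $uu^T$ with $|u|\le1$, so (ii) follows from \eqref{eq:gcs} and \eqref{eq:john}.

Assume both parts for $j$. Part (ii) for $j+1$ holds by definition, since $\K_{j+1}\subseteq\K_j$. If $x\in B_p$ and $Y\in\K_j$, then Lemma~\ref{lem:mixed} gives
\[\Q(xx^T,Y)\le\sqrt{3\Q(Y,Y)}\le\sqrt{3\kappa_j}=\kappa_{j+1}.\]
This is part (i) for $j+1$.
\end{proof}

\subsection{The size of the relaxations}
Let $\nu_j$ and $h_j$ be the gauge and the support function of $\K_j$.

\begin{lemma}\label{lem:size}
Both $\nu_j$ and $h_j$ have semidefinite representations of size $2^j(n+1)$.
\end{lemma}

\begin{proof}
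The epigraph of $\nu_0$ is given by $X\succeq0$ and $\tr X\le t$. That of $h_0$ is given by $Z\preceq tI$ and $t\ge0$. Both have size $n+1$. We claim that
\begin{align}
\nu_{j+1}(X)&=\max\{\nu_j(X),\ h_j(\Phi X)/\kappa_{j+1}\},\label{eq:rec1}\\
h_{j+1}(Z)&=\min_{Y\succeq0}\ \{h_j(Z-\Phi Y)+\kappa_{j+1}\nu_j(Y)\}.\label{eq:rec2}
\end{align}
Formula \eqref{eq:rec1} restates \eqref{eq:iter}.

For \eqref{eq:rec2}, note that $\nu_j$ is finite on $\Sy^n_+$ by Lemma~\ref{lem:iter}(i). If $X\in\K_j$, then by homogeneity $\inf_{Y\succeq0}\{\kappa_{j+1}\nu_j(Y)-\Q(X,Y)\}$ equals $0$ when $X\in\K_{j+1}$, and $-\infty$ otherwise. Therefore
\[h_{j+1}(Z)=\max_{X\in\K_j}\ \inf_{Y\succeq0}\ \{\langle Z-\Phi Y,X\rangle+\kappa_{j+1}\nu_j(Y)\}.\]
The expression in braces is affine in $X$, and it is convex and lower semicontinuous in $Y$. Since $\K_j$ is compact, the minimax theorem gives \eqref{eq:rec2} with an infimum. The infimum is attained because $h_j\ge0$ and $\nu_j(Y)\ge\tr Y$.

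Each of \eqref{eq:rec1} and \eqref{eq:rec2} describes an epigraph by one copy of the epigraph of $\nu_j$, one copy of the epigraph of $h_j$, and linear equations. So the size at most doubles at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
Let $j$ be the least integer with $2^j\ge8\eps^{-1}\log n$. Then $\kappa_j\le3e^{\eps/4}\le3+\eps$. If $p$ is positive definite, Lemma~\ref{lem:iter} and homogeneity show that $\nu=\nu_j$ satisfies \eqref{eq:cs}. By Lemma~\ref{lem:size}, its size is at most $16\eps^{-1}(n+1)\log n$.

If $p=0$, take $\nu=0$. Otherwise, since $p^{1/4}$ is a seminorm, we can write $p=p'\circ\pi$ with $\pi$ a linear surjection and $p'$ convex and positive definite. Take $\nu(X)=\nu'(\pi X\pi^T)$ for $X\succeq0$, where $\nu'$ is the function constructed for $p'$.
\end{proof}

\begin{remark}
The construction is explicit. Formulas \eqref{eq:rec1} and \eqref{eq:rec2} involve only the coefficients of $p$ and the numbers $\kappa_j$. John's ellipsoid is not essential: if $n^2$ in \eqref{eq:john} is replaced by any $\rho\ge2$, the size becomes $O(\eps^{-1}n\log\rho)$.
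\end{remark}

\section{Proof of the Main Theorems}\label{sec:main}

We first show that for every convex quartic form $p$ there is a function $\psi$, with a semidefinite representation of size $O(\eps^{-1}n\log n)$, such that
\begin{equation}\label{eq:psi}
\psi\le p\le(3+\eps)\,\psi .
\end{equation}
This statement is preserved by composition with a linear map, so we may assume that $p$ is positive definite. With $\nu=\nu_j$ as above, set
\[\psi(x)=\min\{\nu(X)^2\mid X\succeq xx^T\}.\]
The minimum is attained because $\nu$ is lower semicontinuous and $\nu(X)\ge\tr X$. Thus $\psi(x)\le t$ if and only if there are $X$ and $s$ with
\[\begin{pmatrix}1&x^T\\x&X\end{pmatrix}\succeq0,\qquad\nu(X)\le s,\qquad\begin{pmatrix}1&s\\s&t\end{pmatrix}\succeq0 ,\]
which gives the bound on the size. The choice $X=xx^T$ shows that $\psi(x)\le p(x)$. For any $X\succeq xx^T$, \eqref{eq:mono} and \eqref{eq:cs} give
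\[p(x)=\Q(xx^T,xx^T)\le\Q(X,X)\le(3+\eps)\nu(X)^2 .\]
This proves \eqref{eq:psi}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=\{x\mid\psi(x)\le1\}$.
\end{proof}

The passage to general polynomials compares the Taylor remainder with its quadratic and quartic parts. Such comparisons are familiar from iterative refinement for $\ell_p$ regression \cite{AKPS} and from Nesterov's work on quartics \cite{Nes}.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Write $f(a+u)=f(a)+q_1(u)+q_2(u)+q_3(u)+q_4(u)$, with $q_i$ homogeneous of degree $i$. The form $q_2$ is convex, and so is $q_4(u)=\lim_{t\to\infty}t^{-4}f(a+tu)$. Convexity of $t\mapsto f(a+tu)$ gives $2q_2+6tq_3+12t^2q_4\ge0$ for all $t$. Hence
\[q_3^2\le\tfrac83q_2q_4\le\tfrac23(q_2+q_4)^2 .\]
Since $\sqrt{2/3}<5/6$, we obtain
\begin{equation}\label{eq:taylor}
\tfrac16(q_2+q_4)\le q_2+q_3+q_4\le2(q_2+q_4).
\end{equation}
By \eqref{eq:psi} with $\eps=1$, choose $\psi$ with $\psi\le q_4\le4\psi$. Define
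\[\tilde f(a+u)=f(a)+q_1(u)+\tfrac16\big(q_2(u)+\psi(u)\big).\]
This function has a representation of size $O(n\log n)$, and $\tilde f\le f$ by \eqref{eq:taylor}. For $\tau=1/12$, \eqref{eq:taylor} also gives
\[f(a+\tau u)-f(a)\le\tau q_1(u)+2\tau^2q_2(u)+8\tau^4\psi(u)\le\tau\big(\tilde f(a+u)-f(a)\big).\qedhere\]
\end{proof}

\section{What Separates the Semidefinite Inequality from the Exact One}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We build a convex quartic from a random cubic map $z$. If $z$ took the same value at two orthogonal unit vectors, then \eqref{eq:slack} would be negative there. Such a collision can be planted so that low-degree polynomials do not detect it, even when they are given one of the two vectors. A small psd factorization would lead to a low-degree test that does detect it.

We use the Ornstein--Uhlenbeck semigroup
\[P_tF(x)=\E\,F\big(e^{-t}x+\sqrt{1-e^{-2t}}\,\omega\big),\qquad\omega\text{ standard Gaussian},\]
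and the norms $\|F\|_q=(\E|F|^q)^{1/q}$ for the standard Gaussian measure. Each $P_t$ is a contraction for these norms and does not increase the degree of a polynomial. By hypercontractivity, $\|F\|_q\le(q-1)^{D/2}\|F\|_2$ for $q\ge 2$ and polynomials of degree at most $D$.

\begin{proposition}\label{prop:smooth}
Fix $\sigma\in(0,1]$ and $\eta>0$. There is $C=C(\sigma,\eta)$ such that the following hold for all $N$ and all $L\ge1$.
\begin{enumerate}
\item[(i)] Let $F$ be a map from $\R^N$ to a Euclidean space, with $\|F\|_8<\infty$. There is a polynomial map $\tilde F$ of degree at most $CL$ with $\|P_\sigma F-\tilde F\|_8\le e^{-L}\|F\|_8$.
\item[(ii)] Let $A:\R^N\to\Sy^m_+$, with $m\le e^L$ and $\|A\|_8\le e^L$. There is a rectangular matrix polynomial $Z$ of degree at most $CL^{1+\eta}$ with $\|P_\sigma A-ZZ^T\|_4\le e^{-L}$.
\end{enumerate}
\end{proposition}

Replacing psd factors by low-degree squares goes back to Lee, Raghavendra and Steurer \cite{LRS}. Exponential SDP lower bounds for combinatorial problems were obtained recently in \cite{OAI,KL,BI}. In particular, \cite{BI} proves a counterpart of (ii) on the Boolean cube, also by writing a smoothed function as a smoothed square plus a small positive remainder. We need the Gaussian version with an $L^4$ error, and we prove it in Appendix~\ref{app}.

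\subsection{A random convex quartic}
Let $M=\Lambda k$, where $\Lambda$ is a large absolute integer. Let $g=(g_1,\dots,g_M)$ consist of independent standard Gaussian vectors in the Euclidean space of symmetric $3$-tensors on $\R^k$. For $a,b,c\in\R^k$, let $abc$ be the symmetrization of $a\otimes b\otimes c$, and put
\[z(a,b,c)=M^{-1/2}\big(\langle g_j,abc\rangle\big)_{j\le M}\in\R^M,\qquad z(x)=z(x,x,x).\]
On $\R^k\times\R^M$, consider the quartic form
\begin{equation}\label{eq:p}
p_g(x,w)=\tfrac16|x|^4+|x|^2|w|^2+50|w|^4-\tfrac35\langle w,z(x)\rangle .
\end{equation}
Let $\G$ be the semialgebraic set of those $g$ for which $|z(x,x,\xi)|\le1.01\,|xx\xi|$ for all $x,\xi\in\R^k$.

\begin{lemma}\label{lem:convex}
If $\Lambda$ is large enough, then $\G$ has probability at least $1-e^{-k}$, and each moment of the norm of the trilinear map $z$ is bounded independently of $k$. For $g\in\G$, the form $p_g$ is convex.
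\end{lemma}

\begin{proof}
Let $\delta=1/2000$, and take a $\delta$-net of the unit sphere with at most $(3/\delta)^k$ points. By Gaussian concentration, $|z(a,b,c)|\le(1+\delta)|abc|$ for all triples in the net, except with probability at most $(3/\delta)^{3k}e^{-\delta^2M/2}$. This is at most $e^{-k}$ for large $\Lambda$.

On this event the norm of $z$ is at most $(1+\delta)/(1-3\delta)\le2$. Hence $|z(a,b,c)|\le|abc|+10\delta$ for all unit vectors $a,b,c$. Now
\[|xx\xi|^2=\tfrac13|x|^2q^2,\qquad\text{where } q:=\big(|x|^2|\xi|^2+2\langle x,\xi\rangle^2\big)^{1/2}.\]
For unit vectors this is at least $1/3$, and $10\sqrt3\,\delta<0.01$, so $g\in\G$. The norm of $z$ is an $M^{-1/2}$-Lipschitz function of $g$ with median at most $2$, which bounds its moments.

Let $g\in\G$. Consider a point $(x,w)$ and a direction $(\xi,\omega)$, and put $r=|w||\xi|$, $s=|x||\omega|$ and $t=|w||\omega|$. The second derivative of $p_g$ in this direction is at least
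\[\tfrac23q^2+2r^2+2s^2+8\langle x,\xi\rangle\langle w,\omega\rangle+200t^2-\tfrac{18}5\big(\langle w,z(x,\xi,\xi)\rangle+\langle\omega,z(x,x,\xi)\rangle\big).\]
We have $rs\le qt$ and $8|\langle x,\xi\rangle|\le8q/\sqrt3\le5q$. The last term is at most $2.1\,q(r+s)$ in absolute value. So the second derivative is at least
\[\tfrac23q^2+2(r+s)^2-2.1\,q(r+s)+200t^2-9qt\ \ge\ \Big(\frac23-\frac{4.41}8-\frac{81}{800}\Big)q^2\ \ge\ 0 .\qedhere\]
\end{proof}

For $\alpha,\beta\in\R^k$, put $x=\alpha/\sqrt k$, $y=\beta/\sqrt k$, $u=(3x,z(x))$ and $v=(3y,z(y))$. Define the polynomial
\[\Psi(\alpha,\beta,g)=0.51\big(p_g(u)+p_g(v)\big)-Q_{p_g}(u,v).\]
Its terms are given by
\begin{equation}\label{eq:values}
\begin{aligned}
p_g(u)={}&\tfrac{27}2|x|^4+9|x|^2|z(x)|^2+50|z(x)|^4-\tfrac{81}5|z(x)|^2,\\
Q_{p_g}(u,v)={}&\tfrac92\big(|x|^2|y|^2+2\langle x,y\rangle^2\big)+\tfrac{50}3\big(|z(x)|^2|z(y)|^2+2\langle z(x),z(y)\rangle^2\big)\\
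&+\tfrac32\big(|x|^2|z(y)|^2+|y|^2|z(x)|^2+4\langle x,y\rangle\langle z(x),z(y)\rangle\big)\\
&-\tfrac{81}{10}\big(\langle z(x),z(x,y,y)\rangle+\langle z(y),z(x,x,y)\rangle\big).
\end{aligned}
\end{equation}
In particular, the degree of $\Psi$ and the norm $\|\Psi\|_8$ are bounded independently of $k$.

\subsection{A planted collision}
Take three independent objects: a uniformly random orthonormal pair $(a,b)$ in $\R^k$, the length $\varrho$ of a standard Gaussian vector in $\R^k$, and a copy $g^0$ of the Gaussian tuple above. The \emph{planted distribution} of $(\alpha,\beta,g)$ is defined by
\[\alpha=\varrho a,\qquad\beta=\varrho b,\qquad g_j=g_j^0+\langle g_j^0,b^3-a^3\rangle\,a^3 .\]
We denote its expectation by $\Ep$. Each of $\alpha$ and $\beta$ is standard Gaussian, and $z(x)=z(y)$. Given $(\alpha,\beta)$, the $g_j$ are independent centered Gaussian vectors with covariance $I+a^3\otimes b^3+b^3\otimes a^3$. So the distribution is symmetric in $\alpha$ and $\beta$.

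\begin{lemma}\label{lem:neg}
There is an absolute $\sigma\in(0,1]$ such that $\Ep P_\sigma\Psi\le-0.05$ for all large $k$. Here $P_\sigma$ acts on all the variables $(\alpha,\beta,g)$.
\end{lemma}

\begin{proof}
Under the planted distribution, $\langle x,y\rangle=0$, $|x|=|y|\to1$ and $|z(x)|\to1$ as $k\to\infty$. The two inner products on the last line of \eqref{eq:values} tend to $0$, since $ab^2$ and $a^2b$ are orthogonal to $a^3$ and $b^3$. These limits hold in every $L^q$ with $q<\infty$, by the law of large numbers. Hence
\[\Ep\Psi\longrightarrow1.02\cdot56.3-57.5=-0.074 .\]

By \eqref{eq:values}, $\Psi$ is a fixed polynomial in the inner products of $x$, $y$, $z(x)$, $z(x,x,y)$, $z(x,y,y)$ and $z(y)$. The planted map $z$ has norm at most three times that of the map built from $g^0$, so its norm has bounded moments. The noise in $P_\sigma$ therefore moves each of these six vectors by $O_q(\sqrt\sigma)$ in $L^q$. By H\"older's inequality, $|\Ep P_\sigma\Psi-\Ep\Psi|=O(\sqrt\sigma)$, uniformly in $k$.
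\end{proof}

The next lemma is a low-degree likelihood ratio bound; see \cite{KWB} for this method.

\begin{lemma}\label{lem:low}
There is an absolute $c>0$ with the following property for all large $k$. If $\phi(\beta,g)$ is a polynomial of degree at most $ck$ in $g$, then
\[|\Ep\,\phi(\beta,g)|\le\sqrt2\,\|\phi\|_2 .\]
The same holds with $\alpha$ in place of $\beta$.
\end{lemma}

\begin{proof}
Condition on $\beta$. Then $a$ is uniform on the unit sphere of $b^\perp$. Let $H_\mu$ be the orthonormal Hermite polynomials in $g$. By the Cauchy--Schwarz inequality, it suffices to prove that
\[\sum_{|\mu|\le ck}\Ep[H_\mu(g)\mid\beta]^2\le2 .\]
The generating function of the Hermite polynomials gives, for $t=(t_1,\dots,t_M)$,
\[\sum_\mu\frac{t^\mu}{\sqrt{\mu!}}\,\Ep[H_\mu(g)\mid\beta]
=\E_a\exp\Big(\sum_j\langle t_j,a^3\rangle\langle t_j,b^3\rangle\Big)
=\E_a\sum_{\lambda\in\mathbb Z_{\ge0}^M}\prod_j\frac{\langle t_j,a^3\rangle^{\lambda_j}\langle t_j,b^3\rangle^{\lambda_j}}{\lambda_j!}.\]
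The monomials $t^\mu/\sqrt{\mu!}$ are orthonormal for the Fischer inner product. For this inner product, the terms on the right indexed by $(a,\lambda)$ and $(a',\lambda')$ are orthogonal unless $\lambda=\lambda'$, in which case their product is $\langle a,a'\rangle^{3|\lambda|}$.

Thus odd degrees contribute nothing, and degree zero contributes $1$. For $1\le i\le M$, degree $2i$ contributes
\[\binom{M+i-1}{i}\,\E\langle a,a'\rangle^{3i}\le\Big(\frac{2eM}i\Big)^i\Big(\frac{3i}{k-1}\Big)^{3i/2}\le\big(C\sqrt{i/k}\big)^i ,\]
where $a'$ is an independent copy of $a$ and $C$ is absolute. For small $c$ and $i\le ck$, this is at most $2^{-i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Take $k=\lfloor n/(\Lambda+1)\rfloor$, and regard $p_g$ as a form in $n$ variables. Fix $\theta'\in(\theta,1)$ and $\eta>0$ with $\theta'(1+\eta)^2<1$, and take $\sigma$ from Lemma~\ref{lem:neg}. Suppose that for every $g\in\G$, the function \eqref{eq:slack} for $p_g$ has a psd factorization of size at most $m:=\exp(k^{\theta'})$. We derive a contradiction for large $k$. Constants below do not depend on $k$ or $g$.

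\medskip\noindent\textbf{Step 1: bounding the factors.}
Fix $g\in\G$. Then $\Psi(\alpha,\beta,g)=\langle A(\alpha),B(\beta)\rangle$ with $A,B\succeq0$. Put $W(\alpha)=(1+|\alpha|/\sqrt k)^{12}$. By \eqref{eq:values}, the inner products between values of $\hat A=A/W$ and of $\hat B=B/W$ are at most a constant $C$. We rescale the factors, in the spirit of \cite{BDP}.

After repeatedly compressing to a subspace, we may assume that the ranges of the matrices in each family span the whole space. Then some finite sum of values of $\hat B$ is positive definite, so $\hat A$ is bounded. Choose a matrix of largest determinant in the closed convex hull of the values of $\hat A$. It is positive definite. A congruence of $A$, and the inverse congruence of $B$, turn it into the identity. First-order optimality now gives $\tr\hat A\le m$, and also $\tr\hat B=\langle I,\hat B\rangle\le C$. Thus $\|A\|_8$ and $\|B\|_8$ are $O(m)$.

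\medskip\noindent\textbf{Step 2: a sum of squares for each $g\in\G$.}
Let $\Psi_1$ be the result of applying $P_\sigma$ to $\Psi$ in the variables $\alpha$ and $\beta$ only, so that $\Psi_1=\langle P_\sigma A(\alpha),P_\sigma B(\beta)\rangle$. Proposition~\ref{prop:smooth}(ii) with $L=10k^{\theta'}$ gives matrix polynomials $U=Z_AZ_A^T$ and $V=Z_BZ_B^T$ within $e^{-L}$ of $P_\sigma A$ and $P_\sigma B$ in $L^4$. The polynomial
\[\Delta(\alpha,\beta)=\Psi_1-\langle U(\alpha),V(\beta)\rangle\]
satisfies $\|\Delta\|_4=O(me^{-L})$. Fix an integer $D=O(L^{1+\eta})$ that bounds the degrees of $\Psi$, $U$ and $V$.

The polynomials $\Delta(\cdot,\beta)$ span a space of dimension $r\le2m^2$. Choose an Auerbach basis $a_1,\dots,a_r$ of this space for the $L^4$ norm, that is, a basis of unit vectors whose coordinate functionals have norm one. Then $\Delta=\sum_ia_i(\alpha)b_i(\beta)$, where the $b_i$ are polynomials of degree at most $D$ with $\|b_i\|_4\le\|\Delta\|_4$. Rescale so that $\|a_i\|_4$ and $\|b_i\|_4$ are both at most $\|\Delta\|_4^{1/2}$. With $\phi_1=\frac12\sum a_i^2$ and $\phi_2=\frac12\sum b_i^2$, we have
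\[\Psi_1+\phi_1(\alpha)+\phi_2(\beta)=|Z_A(\alpha)^TZ_B(\beta)|^2+\tfrac12\sum_i\big(a_i(\alpha)+b_i(\beta)\big)^2 .\]
Moreover $\|\phi_1\|_2$ and $\|\phi_2\|_2$ are $O(m^3e^{-L})$, hence at most $1/k$.

Let $H(\alpha,\beta)$ be the vector of orthonormal Hermite polynomials of degree at most $D$. Its length is $k^{O(D)}$. We have found polynomials $\phi_1(\alpha)$, $\phi_2(\beta)$ of degree at most $2D$ and a matrix $\Gamma$ with
\begin{equation}\label{eq:cert}
\Psi_1+\phi_1+\phi_2=H^T\Gamma H,\qquad\Gamma\succeq0,\qquad\|\phi_1\|_2,\ \|\phi_2\|_2\le1/k .
\end{equation}
Averaging over $\alpha$ and $\beta$ shows that $\tr\Gamma=O(1)$.

\medskip\noindent\textbf{Step 3: making the certificate polynomial in $g$.}
The conditions \eqref{eq:cert} are semialgebraic, so we may choose $\Gamma,\phi_1,\phi_2$ as measurable functions of $g\in\G$. Set them equal to zero outside $\G$. Then for all $g$,
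\begin{equation}\label{eq:cert2}
\Psi_1+\phi_1+\phi_2=H^T\Gamma H+\mathbf 1_{\G^c}\Psi_1 .
\end{equation}
Let $P$ denote $P_\sigma$ acting on $g$, so that $P\Psi_1=P_\sigma\Psi$. Put $L'=C'D\log k$, where the constant $C'$ is chosen below.

Apply Proposition~\ref{prop:smooth} with $L'$ in place of $L$. Part (ii) gives a matrix polynomial $Z(g)$ with $\|P\Gamma-ZZ^T\|_4\le e^{-L'}$. Part (i), applied to the vectors of Hermite coefficients of $\phi_1$ and $\phi_2$, gives polynomials $\tilde\phi_1(\alpha,g)$ and $\tilde\phi_2(\beta,g)$ whose coefficient vectors are within $e^{-L'}$ of those of $P\phi_1$ and $P\phi_2$ in $L^8$. All degrees in $g$ are $O(L'^{\,1+\eta})=o(k)$.

By \eqref{eq:cert2}, the polynomial
\[R:=P_\sigma\Psi+\tilde\phi_1+\tilde\phi_2-|Z^TH|^2\]
is equal to
\[P(\mathbf 1_{\G^c}\Psi_1)+(\tilde\phi_1-P\phi_1)+(\tilde\phi_2-P\phi_2)+H^T(P\Gamma-ZZ^T)H .\]
Expand $R=\sum_{|\mu|\le2D}R_\mu(g)H_\mu(\alpha,\beta)$. We use $\|\mathbf 1_{\G^c}\|_8\le e^{-k/8}$ for the first term, and hypercontractivity for the entries of $H$ in the last term. This gives
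\[\|R_\mu\|_4\le k^{O(D)}\big(e^{-L'}+e^{-k/8}\big).\]

\medskip\noindent\textbf{Step 4: evaluating under the planted distribution.}
Lemma~\ref{lem:low} applied to $R_\mu^2$ gives $\Ep R_\mu^2\le\sqrt2\|R_\mu\|_4^2$. The polynomial $H_\mu$ is the product of a Hermite polynomial in $\alpha$ and one in $\beta$, and both marginals are Gaussian. So $\Ep H_\mu^2\le3^{2D}$ by the Cauchy--Schwarz inequality and hypercontractivity. Summing over $\mu$,
\[|\Ep R|\le k^{O(D)}\big(e^{-L'}+e^{-k/8}\big).\]
The constant in $O(D)$ does not depend on $C'$, and $D\log k=o(k)$. Hence $\Ep R=o(1)$ if $C'$ is large. Lemma~\ref{lem:low} also gives $|\Ep\tilde\phi_i|\le\sqrt2\,(1/k+e^{-L'})=o(1)$. Therefore
\[\Ep P_\sigma\Psi=\Ep|Z^TH|^2+o(1)\ge-o(1),\]
which contradicts Lemma~\ref{lem:neg}. Since $n^\theta\le k^{\theta'}$ for large $n$, this proves the first assertion.

For the second, let $\nu$ have size $s$ and satisfy \eqref{eq:cs} with $\kappa=1.02$. The shadow $\{\nu\le1\}$ contains $uu^T$ for $u\in B_p$, and $X\mapsto1.02-\Q(X,vv^T)$ is nonnegative on it for $v\in B_p$. By the factorization theorem and homogeneity, $1.02\sqrt{p(u)p(v)}-Q_p(u,v)$ has a psd factorization of size $s+1$. (Where $p$ vanishes we take the factor to be zero, as \eqref{eq:gcs} permits.) Adding $0.51\big(\sqrt{p(u)}-\sqrt{p(v)}\big)^2$, which has a factorization of size $2$, gives \eqref{eq:slack}. Thus $s+3>\exp(n^\theta)$. \qed

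\section{Remarks on Exactness and on Higher Degrees}\label{sec:remarks}

Theorem~\ref{thm:main} is an approximation result. We do not know whether polynomial size can be kept for all convex quartics when $3^{1/4}$ is replaced by $1$. Remark~\ref{rem:sharp} shows that the key lemma is sharp. Theorem~\ref{thm:lower} shows that no improvement of \eqref{eq:cs} can bring the factor arbitrarily close to $1$. It does not exclude a representation of $B_p$ obtained in another way. The best constant in \eqref{eq:cs} at polynomial size lies between $1.02$ and $3$.

Generalized Cauchy--Schwarz inequalities hold in every even degree \cite{EK}, but our iteration uses a special feature of quartics: the Hessian is linear in $xx^T$. The relaxation therefore involves only second moments, and every positive semidefinite matrix is the second moment of an actual distribution. For sextics the Hessian involves fourth moments, and we have no analogue of Lemma~\ref{lem:mixed}. We leave open whether convex forms of each fixed degree admit polynomial-size approximations within a factor that depends only on the degree.

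\appendix
\section{Proof of Proposition~\ref{prop:smooth}}\label{app}

\subsection{Part (i)}
Let $F=\sum_jF_j$ be the decomposition of $F$ by Hermite degree. Put $P_\zeta F=\sum_je^{-j\zeta}F_j$ for $\operatorname{Re}\zeta>0$. By Stein's analyticity theorem for symmetric Markov semigroups \cite[Ch.~III, \S2]{St}, $\zeta\mapsto P_\zeta$ is an analytic family of contractions of complex $L^8$ in the sector $|\arg\zeta|<\pi/8$. An operator on $L^8$ has the same norm on Hilbert-valued functions, so this applies to $F$.

Assume $\|F\|_8=1$. Let $u(\zeta)$ be the logarithm of the $L^8$ distance from $P_\zeta F$ to the polynomials of degree at most $D$. It is the logarithm of the norm of an analytic map into a quotient space. So it is subharmonic in the sector, and $u\le0$ there. If $\operatorname{Re}\zeta\ge3$, hypercontractivity gives
\[e^{u(\zeta)}\le\sum_{j>D}e^{-3j}7^{j/2}\le e^{-D}.\]
Hence $u(\zeta)+D\operatorname{Re}\big((\zeta/4)^8\big)$ is bounded above on $\{|\arg\zeta|<\pi/16,\ |\zeta|<4\}$, and it is nonpositive on the boundary away from $0$. The maximum principle gives $u(\sigma)\le-D(\sigma/4)^8$. Take $D=\lceil(4/\sigma)^8L\rceil$, and pass to the real part of a nearest polynomial.

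\subsection{Part (ii)}
For a rectangular matrix $F$, write $[F]=FF^T$. Matrix inequalities between functions are understood pointwise. Call a pair $(\ell,K)$ \emph{admissible} if for every $s>0$ and every square-integrable $A:\R^N\to\Sy^m_+$, with $N$ and $m$ arbitrary, there is a matrix function $F$ such that
\begin{equation}\label{eq:adm}
[F]\preceq e^KP_sA,\qquad R:=P_{2s}A-[P_sF]\succeq0,\qquad\|R\|_2\le e^{-\ell}\|A\|_2 .
\end{equation}

\begin{lemma}\label{lem:base}
The pair $(1/3,0)$ is admissible.
\end{lemma}

\begin{proof}
We use the classical inequality $|(\sqrt U-\sqrt V)^2|\le|U-V|$ for $U,V\succeq0$. To verify it, put $X=\sqrt U-\sqrt V$ and $Y=\sqrt U+\sqrt V$. Then $Y\succeq\pm X$ and $U-V=\frac12(XY+YX)$. In an eigenbasis of $X$, the diagonal entries of $U-V$ are $X_{ii}Y_{ii}$, and $|X_{ii}Y_{ii}|\ge X_{ii}^2$.

Let $A'=P_sA$ and $F=\sqrt{A'}$. Fix $x$, and let $x'=e^{-s}x+\sqrt{1-e^{-2s}}\,\omega$. Then
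\[0\preceq R(x)=\E_\omega\big(F(x')-P_sF(x)\big)^2\preceq\E_\omega\big(F(x')-\sqrt{P_sA'(x)}\big)^2 .\]
It follows that $|R(x)|\le\E_\omega|A'(x')-P_sA'(x)|$, and so $\|R\|_2^2\le\|A'\|_2^2-\|P_sA'\|_2^2$. Also $0\preceq R\preceq P_sA'$, so $\|R\|_2^2\le\|P_sA'\|_2^2$. Adding the two bounds gives $2\|R\|_2^2\le\|A\|_2^2$. Finally, $2^{-1/2}<e^{-1/3}$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $(\ell,K)$ is admissible, with $\ell\ge1/3$ and $K\ge0$, and let $b\ge6$ be an integer. Then $\big(b\ell/2,\ Cb(K+b\ell)\big)$ is admissible, where $C$ is absolute.
\end{lemma}

\begin{proof}
Put $v(t)=1-e^{-2t}$. This function is concave and vanishes at $0$. For a matrix function $F\in L^2$ and $t>0$, let
\[D_j^tF=e^{jt}(j!)^{-1/2}\,\nabla^jP_tF ,\]
where $\nabla^j$ places all $N^j$ partial derivatives of order $j$ side by side. Since $\nabla P_u=e^{-u}P_u\nabla$, we have $P_uD_j^tF=D_j^{t+u}F$. Parseval's identity in the noise variable gives
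\begin{equation}\label{eq:pars}
P_t[F]=\sum_{j\ge0}v(t)^j\,[D_j^tF],\qquad
P_u[P_tF]=\sum_{j\ge0}\big(v(u+t)-v(t)\big)^j\,[D_j^{u+t}F].
\end{equation}
The second identity is the first one applied to $P_tF$, because $e^{-2t}v(u)=v(u+t)-v(t)$.

Given $s$ and $A$, put $t=s/(4b)$ and $R_0=A$. For $i=1,\dots,b$, apply \eqref{eq:adm} with time $t$ to $R_{i-1}$. This gives $F_i$ and $R_i\succeq0$ with
\[[F_i]\preceq e^KP_tR_{i-1},\qquad P_{2t}R_{i-1}=[P_tF_i]+R_i .\]
Then $R_i\preceq P_{2it}A$ and $\|R_b\|_2\le e^{-b\ell}\|A\|_2$. With $u_i=2s-2it\ge3s/2$, we get
\begin{equation}\label{eq:tele}
P_{2s}A=\sum_{i=1}^bP_{u_i}[P_tF_i]+P_{u_b}R_b,\qquad[F_i]\preceq e^KP_{2s-u_i-t}A .
\end{equation}
Let $\mu_i=v(u_i+t)-v(t)$. Since $u_i+t\le2s$, concavity of $v$ gives
\[\mu_i\le e^{-1/(8b)}\,v(u_i+t)\qquad\text{and}\qquad\mu_i\le v(2s)\le4\,v(u_i+t-s).\]

Let $J=\lceil8b(K+b\ell+\log b)\rceil$. Define $F$ by placing side by side the blocks
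\[\mu_i^{j/2}D_j^{u_i+t-s}F_i,\qquad1\le i\le b,\quad0\le j\le J.\]
By \eqref{eq:pars} and \eqref{eq:tele},
\[[F]\preceq4^J\sum_iP_{u_i+t-s}[F_i]\preceq b\,4^Je^KP_sA ,\]
and $\log(b\,4^Je^K)\le Cb(K+b\ell)$. The same formulas give
\[R=P_{2s}A-[P_sF]=P_{u_b}R_b+\sum_{i=1}^b\sum_{j>J}\mu_i^j\,[D_j^{u_i+t}F_i]\succeq0 .\]
The double sum is at most
\[e^{-J/(8b)}\sum_iP_{u_i+t}[F_i]\preceq b\,e^{K-J/(8b)}P_{2s}A\preceq e^{-b\ell}P_{2s}A .\]
Hence $\|R\|_2\le2e^{-b\ell}\|A\|_2\le e^{-b\ell/2}\|A\|_2$.
\end{proof}

We now prove part (ii). Fix an integer $r\ge1/\eta$. Starting from Lemma~\ref{lem:base} and applying Lemma~\ref{lem:step} $r$ times with the same $b$, we obtain an admissible pair with $\ell=\frac13(b/2)^r$ and $K=O_r(b^{r+1})$. Take the least $b\ge6$ for which $\ell\ge9L$. Then $K=O_\eta(L^{1+\eta})$.

Apply \eqref{eq:adm} with $s=\sigma/2$. We have $\|R\|_2\le e^{-8L}$. Also $\|R\|_8\le e^L$, because $0\preceq R\preceq P_\sigma A$. Therefore
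\[\|R\|_4\le\|R\|_2^{1/3}\|R\|_8^{2/3}\le e^{-2L}.\]
Next, $|F|^2=\tr[F]\le e^K\sqrt m\,|P_sA|$, so $\|F\|_8^2\le e^{K+2L}$. By part (i), there is a matrix polynomial $Z$ of degree $O_\sigma(K+L)$ with
\[\|P_sF-Z\|_8\le e^{-K-4L-2}\|F\|_8 .\]
H\"older's inequality gives $\|[P_sF]-[Z]\|_4\le3e^{-K-4L-2}\|F\|_8^2\le e^{-2L}$. Hence
\[\|P_\sigma A-ZZ^T\|_4\le2e^{-2L}\le e^{-L},\]
which completes the proof. \qed

\end{document}
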